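# Minimal spectral functions and sharp multiplicity bounds for ordinary differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For boundary conditions with constant coefficients at the regular endpoint, Mogilevskii proved that the least size of a spectral function is the rank $d$ of these coefficients, and that the spectral multiplicity is at most $d$. We determine the least size for all Nevanlinna boundary conditions. We then improve the multiplicity bound. Suppose the equation has $N$ independent solutions and deficiency indices $(m,m)$. Then the absolutely continuous multiplicity of every self-adjoint realization is at most $N-m$, and the total multiplicity is generically at most $\max\{1,N-m\}$. Finally, for every admissible $(N,m,d)$ with $m<N$, we construct a matrix Schrödinger operator with absolutely continuous multiplicity $N-m$ and singular continuous multiplicity $d$.

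## 1. Introduction

### Setting

We use the setting of [M1]. Let $\ell$ be a formally self-adjoint expression of order $2n$ on $[0,b)$, regular at $0$, whose coefficients are bounded operators on a separable Hilbert space $H$. Let $L_0$ and $L=L_0^*$ be the minimal and maximal operators in $\mathfrak H=L^2((0,b);H)$. Write $\tilde y(x)\in H^{2n}$ for the vector of quasi-derivatives. Lagrange's identity reads

$$\int_0^x\big((\ell y,w)-(y,\ell w)\big)=(J\tilde y,\tilde w)\Big|_0^x,\qquad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}.$$

Let $\mathcal D_c$ consist of the $y\in\operatorname{dom}L$ that vanish near $b$. The map $y\mapsto\tilde y(0)$ sends $\mathcal D_c$ onto $H^{2n}$. Put $N=2n\dim H$.

An *extension* means a self-adjoint operator $A\supset L_0$ in a space $\widetilde{\mathfrak H}\supset\mathfrak H$ that has no nonzero reducing subspace orthogonal to $\mathfrak H$. It is *canonical* if $\widetilde{\mathfrak H}=\mathfrak H$. In that case the deficiency indices of $L_0$ are equal, and we denote them by $(m,m)$.

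By [M1, Theorem 2.10], extensions correspond to Nevanlinna boundary conditions

$$B_0(\lambda)\tilde y(0)+B_b(\lambda)y=0,\qquad \lambda\in\mathbb C\setminus\mathbb R, \tag{1}$$

where $B_b(\lambda)$ involves only boundary values at $b$ and vanishes on $\mathcal D_c$. The correspondence is that $P_{\mathfrak H}(A-\lambda)^{-1}f$ is the unique solution of $Ly-\lambda y=f$ satisfying (1).

Let $Y(x,\lambda)$ solve $\ell Y=\lambda Y$ with $\tilde Y(0,\lambda)=I$. For $f\in\mathfrak H$ vanishing near $b$, put $\hat f(s)=\int Y(x,s)^*f(x)\,dx$. Let $\Phi:\mathcal K\to H^{2n}$ be bounded and bounded below. A *spectral function of $A$ for the initial data $\Phi$* is a nondecreasing, strongly left continuous operator function $\Sigma_\Phi$ with $\Sigma_\Phi(0)=0$ such that

$$(E(\Delta)f,f)=\int_\Delta(d\Sigma_\Phi\,\Phi^*\hat f,\Phi^*\hat f) \tag{2}$$

for all such $f$ and all bounded $\Delta=[s_1,s_2)$. Here $E$ is the spectral measure of $A$. The *size* of $\Sigma_\Phi$ is $\dim\mathcal K$.

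For $\Phi=I$ there is exactly one spectral function $\Sigma$. If $A$ is canonical, $f\mapsto\hat f$ extends to a unitary map onto $L^2(\Sigma)$. See [M1, Theorem 4.7], which goes back to Shtraus and Bruk.

### Previous results

The main theorem of [M1] (Theorems 1.1 and 4.14, and Corollary 4.15) assumes that $B_0$ is independent of $\lambda$ and has closed range. It shows that the least size of a spectral function is $\hat n=\operatorname{rank}B_0$, describes the spectral functions of that size, and bounds the multiplicity of $A$ by $\hat n$. Always $\hat n\ge N/2$.

The later paper [M2] treats finite-dimensional symmetric systems. It parametrizes all spectral functions for given initial data. It also shows that the least size over *all* boundary conditions is $N/2$ in the even-order case.

The finer results that I know require information about the solutions of $\ell y=\lambda y$ [Sh2, F, M3], or coefficients that permit asymptotic integration [BH].

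### New results

For an extension $A$ define

$$\theta(A)=\{\tilde y(0):y\in\mathcal D_c\cap\operatorname{dom}A,\ Ay=Ly\},$$

$$\mathcal M(A)=(J\theta(A))^\perp,\qquad d(A)=\dim\mathcal M(A).$$

**Theorem 1 (arbitrary boundary conditions).** *Let $A$ be any extension.*

*(a) A spectral function for $\Phi$ exists if and only if $\operatorname{ran}\Phi\supset\mathcal M(A)$. It is then unique and equals $\Phi^+\Sigma\,(\Phi^+)^*$, where $\Phi^+=(\Phi^*\Phi)^{-1}\Phi^*$.*

*(b) For any two points $\lambda\in\mathbb C_+$ and $\mu\in\mathbb C_-$, we have $\theta(A)=\ker B_0(\lambda)\cap\ker B_0(\mu)$.*

*(c) If $N<\infty$, the least size of a spectral function is*

$$d(A)=\operatorname{rank}\begin{pmatrix}B_0(\lambda)\\ B_0(\mu)\end{pmatrix}.$$

*If $\Sigma_0$ is one spectral function of this size, the others are exactly $X^*\Sigma_0X$ with $X$ invertible. The multiplicity of $A$ is at most $d(A)$.*

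For constant $B_0$ this recovers $d(A)=\hat n$. **From now on $N<\infty$**, except in the proofs of Theorem 1(a) and (b).

Put $\mathfrak N_{\pm}=\ker(L\mp i)$. By Shtraus's theorem [Sh1], extensions correspond bijectively to holomorphic contractions $\omega(\lambda):\mathfrak N_-\to\mathfrak N_+$, $\lambda\in\mathbb C_+$. Condition (1) then becomes $y\in\operatorname{dom}L_0+(I-\omega(\lambda))\mathfrak N_-$. For almost every real $s$ put

$$r(A,s)=\dim\ker\big(I-\omega(s+i0)^*\omega(s+i0)\big).$$

For canonical $A$, the function $\omega$ is a unitary constant, so $r=m$. Let $\nu_{\rm ac}(A,s)$ be the multiplicity function of the absolutely continuous part of $A$.

**Theorem 2 (absolutely continuous multiplicity).** *For arbitrary, possibly unequal, deficiency indices, the function $\nu_{\rm ac}(A,\cdot)+r(A,\cdot)$ is almost everywhere independent of $A$ and at most $N$. In particular, every canonical extension satisfies*

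$$\nu_{\rm ac}(A,s)\le N-m\quad\text{a.e.}$$

Whenever $m>N/2$, we have $N-m<N/2\le\hat n$, so this is strictly stronger than the bound of [M1] on that part of the spectrum.

**Theorem 3 (generic total multiplicity).** *Let $A$ be canonical, let $d=d(A)$, and let $S$ be the restriction of $A$ to $\{\tilde y(0)=0\}$. Then $S$ has deficiency indices $(d,d)$, so its self-adjoint extensions $A'$ in $\mathfrak H$ are parametrized by $U(d)$.*

*For Haar-almost every $A'$, we have $d(A')=d$, the singular part of $A'$ has multiplicity at most one, and $A'$ has multiplicity at most*

$$k=\max\{1,N-m\}.$$

*For such $A'$ there are a scalar measure $\mu$ and Borel $N\times k$ initial data $\Phi(s)$ with $(E_{A'}(\Delta)f,f)=\int_\Delta|\Phi(s)^*\hat f(s)|^2d\mu(s)$.*

For example, take a scalar expression of order $2n$ with $d=m=2n-1$. The bound of [M1] is $2n-1$, whereas almost every $A'$ has simple spectrum.

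Canonical extensions satisfy $N/2\le d(A)\le m\le N$, and $m=N$ forces discrete spectrum. In every remaining case the bounds of Theorems 1 and 2 are attained simultaneously. Let $T_\sigma$ denote multiplication by the variable in $L^2(\sigma)$.

**Theorem 4 (sharpness).** *Let $p\le d\le m\le 2p-1$. Let $\sigma$ be any compactly supported probability measure on $\mathbb R$ that is singular with respect to Lebesgue measure. There is a real symmetric $p\times p$ potential $Q\in C^\infty[0,\infty)$ such that $-y''+Qy$ has deficiency indices $(m,m)$ and a canonical extension $A$ with the following properties:*

- *$d(A)=d$;*
- *$A$ has a direct summand unitarily equivalent to $T_\sigma^{\oplus d}$;*
- *$\nu_{\rm ac}(A,s)=2p-m$ a.e. on a half-line.*

Thus Theorem 2 has no analogue for singular continuous spectrum, and "almost every" cannot be dropped from Theorem 3. Sharpness is proved for second-order matrix expressions, which belong to the class of [M1]. I do not claim it within the subclass of scalar higher-order expressions.

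### Tools

We use three published results.

**(T1)** [BK] Unitary operators that differ by a finite-rank operator have unitarily equivalent absolutely continuous parts. The same holds for self-adjoint operators whose resolvents differ by a finite-rank operator.

**(T2)** [P] Let $\mu$ be a finite positive measure, $\varphi\in L^1(\mu)$, and $F_\varphi(z)=\int(z-s)^{-1}\varphi\,d\mu$. At $\mu_{\rm sing}$-almost every $s$, as $t\downarrow0$,

$$|F_1(s+it)|\to\infty,\qquad F_\varphi(s+it)/F_1(s+it)\to\varphi(s).$$

By localization, this also applies to the measures of Nevanlinna functions.

**(T3)** [BHS, Chapters 2–4] Let $S$ be a densely defined simple symmetric operator with finite indices $(d,d)$ and Weyl function $M$. Then $\operatorname{Im}M>0$ on $\mathbb C_+$. The extension with Hermitian boundary matrix $\Theta$ is unitarily equivalent to multiplication in $L^2(\mu_\Theta)$, where $\mu_\Theta$ is the matrix measure of the Nevanlinna function $(\Theta-M)^{-1}$.

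## 2. Proof of Theorem 1

**(a)** For $y\in\mathcal D_c$, Lagrange's identity gives $\widehat{Ly}(s)-s\hat y(s)=-J\tilde y(0)$. Polarizing (2) with $\Phi=I$ and expanding the square, we obtain

$$\|E(\Delta)Ly-AE(\Delta)y\|^2=\int_\Delta\big(d\Sigma\,(\widehat{Ly}-s\hat y),\widehat{Ly}-s\hat y\big)=(\Sigma(\Delta)J\tilde y(0),J\tilde y(0)).$$

This is also valid for $\dim H=\infty$: the transforms are entire, and their power series reduce the calculation to scalar measures.

The left side vanishes for all $\Delta$ exactly when $y\in\operatorname{dom}A$ and $Ay=Ly$. Hence $J\theta(A)=\bigcap_\Delta\ker\Sigma(\Delta)$. So $\mathcal M(A)$ is the closed span of the ranges of the operators $\Sigma(\Delta)$.

If $\Sigma_\Phi$ exists, then $\Phi\Sigma_\Phi\Phi^*$ is a spectral function for $I$ and therefore equals $\Sigma$. This gives $\mathcal M(A)\subset\operatorname{ran}\Phi$ and the stated formula.

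Conversely, $\Phi\Phi^+$ is the orthogonal projection onto $\operatorname{ran}\Phi$. If this range contains $\mathcal M(A)$, then $\Sigma=\Phi\big(\Phi^+\Sigma(\Phi^+)^*\big)\Phi^*$, which gives (2).

**(b)** Let $y\in\mathcal D_c$, and put $w_z=(A-z)^{-1}(Ly-zy)$ for nonreal $z$. By uniqueness in (1), $P_{\mathfrak H}w_z=y$ if and only if $B_0(z)\tilde y(0)=0$. This proves the inclusion $\subset$.

Now suppose $P_{\mathfrak H}w_z=y$. Taking imaginary parts in $((A-z)w_z,w_z)=(Ly-zy,y)$ gives

$$\operatorname{Im}(Ly,y)=-\operatorname{Im}z\,\|w_z-y\|^2.$$

If this holds at both $\lambda$ and $\mu$, the left side is both nonpositive and nonnegative. Hence $w_\lambda=y$, so $y\in\operatorname{dom}A$ and $Ay=Ly$.

**(c)** By (a), the least size is attained exactly when $\operatorname{ran}\Phi=\mathcal M(A)$. Two such $\Phi$ differ by an invertible right factor. The rank formula follows from (b).

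The vectors $E(\Delta)f$ span a dense subspace of $\widetilde{\mathfrak H}$. By (2), the map $E(\Delta)f\mapsto1_\Delta\hat f$ extends to an isometry that identifies $A$ with a part of multiplication in $L^2(\Sigma)$. The density of $\Sigma$ has rank at most $d(A)$, which bounds the multiplicity. ∎

We record two consequences for canonical $A$. A function $w\in\mathcal D_c$ belongs to $\operatorname{dom}A^*$ exactly when $(J\tilde y(0),\tilde w(0))=0$ for all $y\in\operatorname{dom}A$. Therefore

$$\mathcal M(A)=\{\tilde y(0):y\in\operatorname{dom}A\}, \tag{3}$$

and so $d(A)\le m$. Also $\theta(A)$ is isotropic for the form $(J\cdot,\cdot)$, so $d(A)\ge N/2$.

## 3. Proof of Theorem 2

We compare every extension with the one for which $\omega=0$. The comparison is modelled on the dilation theory of Sz.-Nagy and Foias.

Let $V=(L_0+i)(L_0-i)^{-1}$, an isometry from $\mathfrak H\ominus\mathfrak N_-$ onto $\mathfrak H\ominus\mathfrak N_+$. Write $\widetilde{\mathfrak H}=\mathfrak H\oplus\mathfrak H'$. Then

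$$U:=(A+i)(A-i)^{-1}=V\oplus\mathcal U,\qquad \mathcal U=\begin{pmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{pmatrix}:\mathfrak N_-\oplus\mathfrak H'\to\mathfrak N_+\oplus\mathfrak H',$$

with $\mathcal U$ unitary. In the variable $\zeta=(\lambda-i)/(\lambda+i)$, Shtraus's parameter is

$$\omega=U_{11}+\zeta U_{12}(I-\zeta U_{22})^{-1}U_{21}. \tag{4}$$

To check this, take $f\in\mathfrak H$ and put $g=(A-i)(A-\lambda)^{-1}f$. Then $(I-\zeta U)g\in\mathfrak H$ and $(U-I)g=2i(A-\lambda)^{-1}f$. Eliminating the $\mathfrak H'$-component of $g$ gives $P_{\mathfrak H}Ug=(V\oplus\omega)P_{\mathfrak H}g$, with $\omega$ as in (4). Hence $P_{\mathfrak H}(A-\lambda)^{-1}f\in\operatorname{dom}L_0+(I-\omega)\mathfrak N_-$, as required.

**Equal indices.** Suppose $\dim\mathfrak N_\pm=m$. Fix a unitary $Z:\mathfrak N_+\to\mathfrak N_-$ and define unitary operators

$$U_0=V\oplus Z^{-1}\ \text{ on }\mathfrak H,\qquad U_1=(Z\oplus I)\,\mathcal U\ \text{ on }\mathfrak N_-\oplus\mathfrak H'.$$

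On the external sum $\mathfrak H\oplus\mathfrak N_-\oplus\mathfrak H'$, the operators $U\oplus I_{\mathfrak N_-}$ and $U_0\oplus U_1$ agree on $(\mathfrak H\ominus\mathfrak N_-)\oplus0\oplus\ker U_{12}$. This subspace has finite codimension. By (T1), the absolutely continuous multiplicity of $U$ is the sum of those of $U_0$ and $U_1$.

A reducing subspace of $U_1$ contained in $\mathfrak H'$ also reduces $U$, so it is zero. Thus $\mathfrak N_-$ is generating for $U_1$. The absolutely continuous multiplicity of $U_1$ is therefore the rank of the Lebesgue density of its spectral measure compressed to $\mathfrak N_-$.

Put $a(\zeta)=\zeta Z\omega$. The compression of $(I-\zeta U_1)^{-1}$ is $(I-a)^{-1}$. Hence the Poisson integral of the compressed measure, evaluated at $\bar\zeta$, is

$$\operatorname{Re}\big(2(I-a)^{-1}-I\big)=(I-a^*)^{-1}(I-a^*a)(I-a)^{-1}.$$

The bounded holomorphic function $\det(I-a)$ equals $1$ at $0$, so its boundary values are nonzero almost everywhere. The rank of the density is therefore $m-r$. The point $s$ corresponds to $(s+i)/(s-i)=\overline{\zeta(s)}$, and we obtain

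$$\nu_{\rm ac}(A,s)+r(A,s)=\nu_{\rm ac}\big(U_0,\overline{\zeta(s)}\big)+m\quad\text{a.e.}$$

The right side does not depend on $A$.

**Unequal indices.** The last argument applies to the minimal unitary extensions of any isometry with equal finite defects. Let $k=|\dim\mathfrak N_+-\dim\mathfrak N_-|$. Add to $V$ $k$ copies of the unilateral shift, or of its inverse, so that the defects become equal. Add the corresponding bilateral shifts to $U$.

This increases $\nu_{\rm ac}$ by $k$. It borders $\omega$ by zeros and so leaves $r$ unchanged. Hence $\nu_{\rm ac}+r$ is again independent of $A$.

**The bound.** The extension with $\omega=0$ has $r=0$, and its multiplicity is at most $N$ by Theorem 1(c). So the common value of $\nu_{\rm ac}+r$ is at most $N$. ∎

## 4. Proof of Theorem 3

By (3), $S$ has deficiency indices $(d,d)$. Its self-adjoint extensions have domains $\operatorname{dom}S+(I-U)\ker(S^*+i)$, where $U$ is a unitary map between the defect spaces.

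By (3) again, $d(A')$ is the rank of the map $u\mapsto\widetilde{(u-Uu)}(0)$. Some $d\times d$ minor of this map is nonzero when $A'=A$. That minor is real analytic on the connected group $U(d)$, so $d(A')=d$ almost everywhere.

**The operator $S$ is simple.** Otherwise there is a nonzero closed invariant subspace $\mathcal K\subset\operatorname{dom}S$ on which $S$ is a bounded operator $T$. The operators $Z(x):y\mapsto\tilde y(x)$ on $\mathcal K$ are locally uniformly bounded, by the closed graph theorem. Writing $\ell y=Ty$ as a first-order system gives $Z'=a_1(x)Z+a_2ZT$, with locally integrable matrix coefficients. Since $Z(0)=0$, Gronwall's lemma gives $Z=0$, a contradiction.

We can therefore use (T3). Choose the boundary triplet in which $\Theta$ is the Cayley transform of $U$. It then suffices to treat Lebesgue-almost every Hermitian $\Theta$. We combine spectral averaging with (T2), an idea used by Jakšić and Last [JL] for Anderson-type operators.

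**Averaging.** Put $F_\Theta=(\Theta-M)^{-1}$. Poisson's formula in the lower $t$-half-plane gives

$$\frac1\pi\int_{\mathbb R} F_{\Theta+tI}(z)\,\frac{dt}{1+t^2}=(\Theta-iI-M(z))^{-1},\qquad z\in\mathbb C_+.$$

The right side has norm at most $1$. So the measure $\int\operatorname{tr}\mu_{\Theta+tI}\,(1+t^2)^{-1}dt$ has a bounded Poisson integral and is absolutely continuous. Consequently, any fixed Lebesgue-null set is $\mu_{\Theta+tI}$-null for almost every $t$.

Let $\mathcal Z_\Theta$ be the set of $s$ for which either $M(s+i0)$ fails to exist finitely, or $\Theta-M(s+i0)$ has a multiple eigenvalue. For a fixed matrix $M_0$, the discriminant of the characteristic polynomial of $\Theta-M_0$ is a nonzero polynomial in the real coordinates of $\Theta$. To see that it is nonzero, take $\Theta$ to be a large multiple of $\operatorname{diag}(1,\dots,d)$.

By Fubini's theorem, $\mathcal Z_\Theta$ is Lebesgue-null for almost every $\Theta$. Moreover, $\mathcal Z_{\Theta+tI}=\mathcal Z_\Theta$. Averaging and a second use of Fubini give $\mu_\Theta(\mathcal Z_\Theta)=0$ for almost every $\Theta$.

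**Multiplicity.** Fix such a $\Theta$ and let $D=d\mu_\Theta/d\operatorname{tr}\mu_\Theta$. Divide $(\Theta-M)F_\Theta=I$ by $\operatorname{tr}F_\Theta$ and apply (T2). Almost everywhere with respect to the singular part of $\mu_\Theta$, we get

$$(\Theta-M(s+i0))D(s)=0.$$

Since $s\notin\mathcal Z_\Theta$, this forces $\operatorname{rank}D(s)\le1$. Together with Theorem 2, it bounds the total multiplicity by $k$.

Finally, $A'$ is unitarily equivalent to multiplication in $L^2(\Sigma)$, where $\Sigma$ is its spectral function for $\Phi=I$. So the density of $\Sigma$ with respect to $\mu=\operatorname{tr}\Sigma$ has rank at most $k$. Factoring it measurably as $\Phi(s)\Phi(s)^*$ gives the last assertion. ∎

## 5. A unitary Darboux transformation

The formulas below are an operator form of the double commutation method [GT] and of A. Sakhnovich's generalized Bäcklund–Darboux transformation [Sa]. We prove everything that we need.

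Let $\ell_0=-d^2/dx^2+Q_0$ on $[0,\infty)$, where $Q_0$ is a smooth Hermitian $p\times p$ matrix. Now $\mathfrak H=L^2((0,\infty);\mathbb C^p)$ and $\tilde y=(y,y')$.

Let $\mathcal K$ be a Hilbert space. Let $G_0$ and $X$ be bounded operators on $\mathcal K$, with $G_0$ positive and invertible, and let $B:\mathcal K\to\mathbb C^{2p}$ be bounded. Assume that

$$G_0X-X^*G_0=B^*JB. \tag{5}$$

Let $Z(x):\mathcal K\to\mathbb C^p$ solve $\ell_0Z=ZX$ with $\tilde Z(0)=B$. Define

$$G(x)=G_0+\int_0^xZ^*Z,\qquad K=ZG^{-1}Z^*,\qquad Q=Q_0-2K',\qquad \ell=-\frac{d^2}{dx^2}+Q.$$

For $h\in\mathcal K$ and $f\in\mathfrak H$, put

$$v(x)=G(x)^{-1}\Big(G_0h+\int_0^xZ^*f\Big),\qquad \mathcal V(h,f)=f-Zv.$$

Let $\mathcal K_0$ be $\mathcal K$ with the inner product $(G_0\cdot,\cdot)$.

**Lemma 5.** *Assume that $Z(\cdot)h\notin\mathfrak H$ for every $h\ne0$. Then $\mathcal V:\mathcal K_0\oplus\mathfrak H\to\mathfrak H$ is unitary. If $f$ is in the maximal domain of $\ell_0$, then $\mathcal V(h,f)$ is in the maximal domain of $\ell$, and*

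$$\ell\,\mathcal V(h,f)=\mathcal V(h_1,\ell_0f),\qquad h_1=Xh+G_0^{-1}B^*J\big(\tilde f(0)-Bh\big). \tag{6}$$

*Proof.* Write $y=f-Zv$. Differentiation gives $v'=G^{-1}Z^*y$ and $(Gv,v)'=|f|^2-|y|^2$. Hence

$$\int_0^x|y|^2+(Gv,v)(x)=(G_0h,h)+\int_0^x|f|^2, \tag{7}$$

so $\mathcal V$ is a contraction.

*Isometry.* Fix $k\in\mathcal K$ and put $w_x=G(x)^{-1}k$. For $a\le x$,

$$(G(a)w_x,w_x)\le(G(x)w_x,w_x)\le(G_0^{-1}k,k).$$

Thus $w_x$ is bounded. Every weak limit point $w$ as $x\to\infty$ satisfies $\sup_a(G(a)w,w)<\infty$. This says that $Zw\in\mathfrak H$, so $w=0$. It follows that $(G(x)^{-1}k,k)\to0$.

If $f$ has compact support, then $Gv$ is eventually constant, so $(Gv,v)\to0$. By (7) and density, $\mathcal V$ is an isometry.

*Surjectivity.* Given a compactly supported $y$, put $v=-\int_x^\infty G^{-1}Z^*y$, $f=y+Zv$ and $h=v(0)$. Then $(Gv)'=Z^*f$, so $y=\mathcal V(h,f)$. Hence $\mathcal V$ is onto.

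*Intertwining.* Lagrange's identity and (5) give $GX-X^*G=\tilde Z^*J\tilde Z$. By (5) we also have $G_0h_1=X^*G_0h+B^*J\tilde f(0)$. If $v_1$ corresponds to $(h_1,\ell_0f)$, integration by parts yields

$$Gv_1=X^*Gv+\tilde Z^*J\tilde f=GXv+(Z')^*y-Z^*(f'-Z'v).$$

Now $f'-Z'v=y'+Ky$. Differentiating this relation gives

$$\ell_0f-ZXv=-(y'+Ky)'-Z'G^{-1}Z^*y+Q_0y.$$

Therefore

$$\ell_0f-Zv_1=-y''+Q_0y-K'y-\big(Z'G^{-1}Z^*+ZG^{-1}(Z')^*-K^2\big)y.$$

The bracket equals $K'$, so the right side is $\ell y$. ∎

## 6. Proof of Theorem 4

Steps 1–4 treat the case $d=m=2p-1$. Step 5 deduces the others.

### Step 1. The background equation

Take $Q_0=\operatorname{diag}(-x^4,\dots,-x^4,1)$. The first $p-1$ channels are limit circle at infinity and the last is limit point. So $\ell_0$ has deficiency indices $(m,m)$.

Order the initial data channel by channel. Then $J=J_0\oplus j$, where $j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $J_0=j^{\oplus(p-1)}$.

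In a limit circle channel, let $\mathsf U(x)$ be the real fundamental matrix at energy $0$ with $\mathsf U(0)=I$. The limit $\beta(y)=\lim_{x\to\infty}\mathsf U(x)^{-1}\tilde y(x)$ exists on the maximal domain and is continuous in the graph norm. The boundary form at infinity is $(j\beta(y),\beta(w))$.

The solutions at energy $z$ with initial matrix $I$ are entire $L^2$-valued functions of $z$. Their $\beta$-matrix is $I$ at $z=0$. Multiplying by its inverse gives, for small $|z|$, a holomorphic pair of solutions whose $\beta$-matrix is $I$. In the last channel take the solution $e^{-\kappa x}$, where $\kappa=\sqrt{1-z}$.

Together these form a holomorphic basis $\Psi(z):\mathbb C^m\to\mathfrak H$ of square-integrable solutions, real for real $z$. Let $P(z)$ be its $2p\times m$ matrix of initial data, and put $P^\#(z)=P(\bar z)^*$ and $J_\infty=J_0\oplus0$. For real $s,t$ near $0$, Lagrange's identity gives

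$$(s-t)\Psi(t)^*\Psi(s)=J_\infty-P(t)^*JP(s). \tag{8}$$

For $(a,t)\in\mathbb C^{m-1}\oplus\mathbb C$ we have $P(0)(a,t)=(a,t,-t)$.

Let $\mathcal G$ be the set of invertible $m\times m$ matrices $\alpha$ for which the rows $e_m^{\mathsf T}\alpha^{-k}$, $0\le k<m$, are linearly independent. This set is open. The common kernel of these rows is $\alpha$-invariant. So an invertible $\alpha$ lies in $\mathcal G$ if none of its eigenvectors has last coordinate zero.

Let $g=\bigoplus_{\gamma=2}^{p}\operatorname{diag}(\gamma,\gamma^{-1})$. Then $g^*J_0g=J_0$, and $J_0(I-g)$ has the distinct nonzero eigenvalues $\pm(\gamma^{1/2}-\gamma^{-1/2})$. Choose a real vector $q$ that is orthogonal to none of its eigenvectors. Define a real $2p\times m$ matrix by

$$P_1(a,t)=(ga,\ q^{\mathsf T}a+t,\ 0).$$

Then $P_1^*JP_1=J_\infty$. The function $\alpha_0(z)=P^\#(z)J(P(z)-P_1)$ satisfies

$$\alpha_0(0)=\begin{pmatrix}J_0(I-g)&0\\ q^{\mathsf T}&1\end{pmatrix}\in\mathcal G.$$

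Fix a disc $\Omega=\{|z|<\rho\}$, with $\rho<1/2$, such that $\Psi$ is holomorphic for $|z|<2\rho$ and $\alpha_0(\overline\Omega)\subset\mathcal G$.

Replacing $Q(x)$ by $a^2Q(ax)+c$, with $a>0$ and $c$ real, changes the spectral variable by $s\mapsto a^2s+c$. We may therefore assume that $\operatorname{supp}\sigma\subset\Omega$.

### Step 2. The Darboux data

Let $\mathcal K=L^2(\sigma;\mathbb C^m)$ and $T=T_\sigma^{\oplus m}$. For small $\varepsilon>0$ define

$$Wk=\varepsilon\int\Psi(s)k(s)\,d\sigma,\qquad Ck=\varepsilon\int P(s)k(s)\,d\sigma,\qquad C_1k=\varepsilon P_1\int k\,d\sigma .$$

Then $Wk$ lies in the maximal domain of $\ell_0$, has initial data $Ck$, and satisfies $\ell_0Wk=WTk$. Put

$$G_0=I-W^*W,\qquad B=C-C_1,\qquad X=T-G_0^{-1}B^*JC_1. \tag{9}$$

For small $\varepsilon$, the operator $G_0$ is positive and invertible. Integrating (8) gives $G_0T-TG_0=C^*JC-C_1^*JC_1$. Substituting (9) and using $J^*=-J$, we obtain (5) and

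$$G_0X=TG_0+C^*JB. \tag{10}$$

The operator $X-T$ has finite rank and norm $O(\varepsilon^2)$. So $\operatorname{spec}X\subset\Omega$ for small $\varepsilon$. By the analytic Fredholm theorem, $\operatorname{spec}X$ is discrete outside $\operatorname{supp}\sigma$. Hence

$$\Omega'=\Omega\setminus(\operatorname{supp}\sigma\cup\operatorname{spec}X)$$

is connected and omits only countably many nonreal points of $\Omega$.

### Step 3. The hypothesis of Lemma 5

**Claim.** *For small $\varepsilon$, $Z(\cdot)k\in\mathfrak H$ implies $k=0$.*

This is the only step that uses the singularity of $\sigma$. Let $\mathcal O$ denote the functions on $\Omega'$ that extend holomorphically to $\Omega$, and write $\equiv$ for equality modulo $\mathcal O$. Put

$$\mathcal C=\mathcal O+\Big\{\int\frac{\varphi(s)\,d\sigma(s)}{z-s}:\varphi\in L^1(\sigma)\Big\},\qquad \chi(z)=\int\frac{d\sigma(s)}{z-s}.$$

For vector functions these notions are understood componentwise. We use two properties.

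- **(i)** $\mathcal O\cdot\mathcal C\subset\mathcal C$. This holds because difference quotients of holomorphic functions are holomorphic.
- **(ii)** Let $F\in\mathcal C$. Suppose that, for $\sigma$-almost every $s$, $F(s+it)$ stays bounded as $t\downarrow0$ with $s+it\in\Omega'$. Then its density $\varphi$ vanishes, so $F\in\mathcal O$. This follows from (T2), since $\sigma$ is singular.

Suppose that $Zk\in\mathfrak H$. Define

$$k_z=(z-X)^{-1}k,\qquad u(z)=Bk_z\in\mathbb C^{2p},\qquad c(z)=P^\#(z)Ju(z)\in\mathbb C^m.$$

**(a) The last component $c_m$ belongs to $\mathcal O$.** Let $Y_0(x,z)$ be the fundamental solution of $\ell_0$. By uniqueness for the initial value problem,

$$Z(x)k=\frac1{2\pi i}\oint_{\partial\Omega}Y_0(x,z)u(z)\,dz.$$

The last component of the integrand is $a_+(z)e^{\kappa x}+a_-(z)e^{-\kappa x}$, where

$$a_+=\frac{\kappa u_{2p-1}+u_{2p}}{2\kappa}=-\frac{c_m}{2\kappa}.$$

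The contribution of $a_-$ decays exponentially, so the contribution of $a_+$ is square integrable. Use $\kappa$ as the integration variable. This contribution becomes $\oint_\Gamma a(\kappa)e^{\kappa x}d\kappa$, where $a$ is a nonzero constant multiple of $c_m(1-\kappa^2)$ and $\Gamma=\kappa(\partial\Omega)$ is a Jordan curve in the right half-plane.

Its Laplace transform is holomorphic for $\operatorname{Re}\lambda>0$. For large $\operatorname{Re}\lambda$ it equals $\oint_\Gamma a(\kappa)(\lambda-\kappa)^{-1}d\kappa$, which is holomorphic outside $\Gamma$ and vanishes at infinity. The two functions therefore combine into an entire function, which is zero by Liouville's theorem. Since its exterior Cauchy integral vanishes, $a$ extends holomorphically inside $\Gamma$. As $\Omega'$ is connected, $c_m\in\mathcal O$.

**(b) An equation for $c$.** By (10), $(z-T)G_0k_z=G_0k+C^*Ju(z)$. That is,

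$$(G_0k_z)(s)=\frac{(G_0k)(s)+\varepsilon P(s)^*Ju(z)}{z-s}. \tag{11}$$

Since $G_0^{-1}=I+G_0^{-1}W^*W$, for $\varphi\in\mathcal K$ we have

$$BG_0^{-1}\varphi=\varepsilon\int D(s)\varphi(s)\,d\sigma,\qquad D(z)=P(z)-P_1+BG_0^{-1}W^*\Psi(z).$$

The matrix $D$ is holomorphic, and $D=P-P_1+O(\varepsilon^2)$ uniformly on a fixed neighbourhood of $\overline\Omega$. Put

$$F(z)=\varepsilon\int\frac{(G_0k)(s)}{z-s}\,d\sigma,\qquad \Lambda(z)=\int\frac{D(s)P^\#(s)-D(z)P^\#(z)}{z-s}\,J\,d\sigma .$$

The function $\Lambda$ is holomorphic and bounded on $\Omega$, uniformly for small $\varepsilon$. Applying $BG_0^{-1}$ to (11) gives

$$(I-\varepsilon^2\Lambda)u\equiv Dw,\qquad w:=F+\varepsilon^2\chi c. \tag{12}$$

Thus $c\equiv\alpha w$, where

$$\alpha=P^\#J(I-\varepsilon^2\Lambda)^{-1}D=\alpha_0+O(\varepsilon^2).$$

Fix $\varepsilon$ so small that $\|\varepsilon^2\Lambda\|\le1/2$ and $\alpha(z)\in\mathcal G$ throughout $\Omega$. This choice does not depend on $k$. We obtain

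$$(\alpha^{-1}-\varepsilon^2\chi I)\,c=F_1,\qquad F_1\equiv F,\quad F_1\in\mathcal C. \tag{13}$$

By (T2), at $\sigma$-almost every $s$ we have $|\chi|\to\infty$ while $F_1/\chi$ stays bounded. Dividing (13) by $\chi$ shows that $c$ is bounded in the sense of (ii).

**(c) All components of $c$ belong to $\mathcal O$.** Suppose that $\eta$ is a row vector holomorphic on $\Omega$ and that $\eta c\in\mathcal O$. By (13) and (i),

$$\eta\alpha^{-1}c=\varepsilon^2\chi\,(\eta c)+\eta F_1\in\mathcal C.$$

The left side is bounded in the sense of (ii), so it belongs to $\mathcal O$.

Starting from (a), induction gives $e_m^{\mathsf T}\alpha^{-l}c\in\mathcal O$ for all $l\ge0$. The first $m$ of these rows form an invertible holomorphic matrix, because $\alpha(z)\in\mathcal G$. Hence $c\in\mathcal O$.

It follows that $w\in\mathcal O$, and then $u\in\mathcal O$ by (12). But $u$ is also holomorphic outside a compact subset of $\Omega$ and vanishes at infinity. By Liouville's theorem, $u=0$. Therefore $c=0$ and $F=w\in\mathcal O$. By (ii), $G_0k=0$, so $k=0$. This proves the claim.

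### Step 4. The case $d=m=2p-1$

Apply Lemma 5. The resulting potential $Q$ is smooth and Hermitian. It is real because all the data commute with complex conjugation. Let $L_0$ and $L$ be its minimal and maximal operators. Their deficiency indices are equal, since $Q$ is real.

Define $\mathcal Wk=\mathcal V(k,Wk)$. Then $\|\mathcal Wk\|^2=(G_0k,k)+\|Wk\|^2=\|k\|^2$. For $h=k$ and $f=Wk$, formulas (6) and (9) give

$$h_1=Xk+G_0^{-1}B^*JC_1k=Tk.$$

Hence $L\mathcal W=\mathcal WT$.

It follows that $L$ is symmetric on $\operatorname{dom}L_0+\mathcal W\mathcal K$. This restriction has equal finite deficiency indices, so it has a canonical self-adjoint extension $A$. The closed subspace $\mathcal W\mathcal K$ reduces $A$, and the part of $A$ there is unitarily equivalent to $T_\sigma^{\oplus m}$.

We next bound the deficiency indices from below. Take a nonreal $z$ with $|z|>\|X\|$. For each square-integrable solution $f$ of $\ell_0f=zf$, solve

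$$(z-X^*)G_0h=B^*J\tilde f(0).$$

Then $h_1=zh$ in (6), so $\mathcal V(h,f)\in\ker(L-z)$. Since $\mathcal V$ is injective, the indices are at least $2p-1$.

For the upper bound, let $A_0$ be a direct sum of scalar self-adjoint realizations of $\ell_0$. Its last summand has absolutely continuous multiplicity one on $(1,\infty)$. By (5), the operator $X_0=X-\frac12G_0^{-1}B^*JB$ is self-adjoint on $\mathcal K_0$.

By (6), the self-adjoint operator $\mathcal V(X_0\oplus A_0)\mathcal V^{-1}$ agrees with $L$ on those vectors $\mathcal V(h,f)$ of its domain for which $Bh=0$ and $\tilde f(0)=0$. Since $\operatorname{dom}A$ has finite codimension in $\operatorname{dom}L$, it agrees with $A$ on a subspace of finite codimension in its domain. So the two resolvents differ by a finite-rank operator.

By (T1), $\nu_{\rm ac}(A,s)\ge1$ a.e. on $(1,\infty)$. Theorem 2 now shows that the indices are exactly $2p-1$, and that $\nu_{\rm ac}(A,s)=1$ a.e. there.

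### Step 5. General $d$ and $m$

Write $p$ as a sum of $2p-m$ positive integers $p_j$. Take the direct sum of the examples of Step 4 of sizes $p_j$, all for the same $\sigma$. Its deficiency indices equal $\sum(2p_j-1)=m$. The resulting extension $A$ contains $T_\sigma^{\oplus m}$ and has $\nu_{\rm ac}=2p-m$ on a half-line. By Theorem 1 and (3), $d(A)=m$.

Now let $p\le d\le m$. The form $(iJ\cdot,\cdot)$ has signature $(p,p)$, so there is an isotropic subspace $\theta\supset\theta(A)$ of dimension $2p-d$. Put

$$\mathcal D'=\{y\in\operatorname{dom}A:J\tilde y(0)\perp\theta\}.$$

The conditions coming from $\theta(A)$ hold automatically. So $\mathcal D'$ has codimension at most $m-d$ in $\operatorname{dom}A$.

By Lagrange's identity, $L$ is symmetric on $\mathcal D'+\{y\in\mathcal D_c:\tilde y(0)\in\theta\}$. Let $A'$ be a canonical self-adjoint extension of this restriction. Then $\theta(A')\supset\theta$, so $d(A')\le d$. By (T1), $A'$ has the same absolutely continuous multiplicity as $A$.

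Let $\mathfrak H_1$ be the smallest reducing subspace of $A$ containing $((A-i)\mathcal D')^\perp$. The part of $A$ in $\mathfrak H_1$ has multiplicity at most $m-d$. Multiplicity functions add under direct sums, so the part of $A$ in $\mathfrak H_1^\perp$ contains $T_\sigma^{\oplus d}$.

The domain of this second part lies in $\mathcal D'$, because $\mathfrak H_1^\perp\subset(A-i)\mathcal D'$. It is therefore also a direct summand of $A'$. Theorem 1 now gives $d(A')\ge d$, and $A'$ has all the required properties. ∎
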